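\documentclass[aps,preprint,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{Jamming Threshold of Force-Driven Hypersphere Packings in High-Dimensional Euclidean Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the density up to which pair forces can remove the overlaps from a random configuration of equal spheres in $\mathbb{R}^d$, as $d\to\infty$. The protocols considered have an arbitrary fixed number of steps and a neighbor list of arbitrary scaled width. They include time-discretized steepest descent, molecular dynamics and Langevin dynamics of soft spheres, with any inflation or cooling schedule. We prove that there is a sharp threshold at packing fraction $\phi=c_*d/2^d$, where $c_*$ is the value of a one-dimensional stochastic control problem and $2e\le c_*\le12.96$. Above the threshold, the overlap energy is bounded away from zero uniformly over all protocols. Below it, a suitable protocol and a short final descent yield a hard-sphere packing, after removal of an arbitrarily small fraction of the spheres. This establishes, for optimal force-driven relaxation, the linear scaling that Skoge, Donev, Stillinger and Torquato inferred from simulations with $d\le6$. The coefficient is more than twice their fitted value $2.56$. We also show that the pair correlations of the relaxed configurations are confined to a contact layer of width of order $1/d$, in agreement with the decorrelation principle.
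\end{abstract}

\maketitle

\section{Introduction}

Disordered packings of spheres serve as idealized descriptions of glasses and granular matter. They are usually prepared by placing spheres at random and letting them push one another apart. The procedure succeeds at low density and jams at high density, and the jamming density depends on the forces, the dynamics and the annealing schedule. It is natural to ask how large this density can be made, and how it varies with the space dimension $d$.

For spheres of unit diameter at number density $\rho$, the packing fraction is $\phi=\rho v_1(1/2)$, where $v_1(R)$ is the volume of a ball of radius $R$. We write
\begin{equation}
\phi=\frac{c\,d}{2^d}
\end{equation}
and call $c$ the reduced density. Skoge, Donev, Stillinger and Torquato \cite{skoge} estimated the density of the maximally random jammed (MRJ) state for $d=4,5,6$ and obtained the fit $2^d\phi_{MRJ}=2.56\,d-2.72$. They proposed that the linear form persists as $d\to\infty$, with other coefficients.

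Later work has not settled the matter rigorously. Replica theory predicts that jammed states first appear at $c\simeq6.26$ and extend up to $c\sim\log d$ \cite{pz}. Within the same framework, tuning the pair potential makes $c\simeq7$ dynamically accessible \cite{design}. Dynamical mean-field equations have been derived at the physical level of rigor \cite{dmft}, but even for steepest descent they have not yielded the jamming density \cite{mz}. On the rigorous side, Campos, Jenssen, Michelen and Sahasrabudhe \cite{cjms} reached $c=(\frac12-o(1))\log d$ by a random selection of spheres, and lattices reach $c$ of order $d\log\log d$ \cite{klartag,ggs}. Neither construction relaxes a given set of spheres. Ikeda and Zamponi \cite{iz} have argued that dynamics with and without insertion of particles arrest on different density scales. We know of no earlier proof that force-driven relaxation is confined to bounded $c$.

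The closest mathematical results concern a single high-dimensional vector subject to independent Gaussian constraints, as in the perceptron. Montanari and Zhou \cite{mzhou} and Huang, Sellke and Sun \cite{hss} described what message passing and Lipschitz algorithms achieve there by stochastic control problems. We take from this literature the idea of such a description, the construction of algorithms from martingale increments \cite{iamp}, and the technique of Gaussian conditioning \cite{amp}. The factor of two that appears below between the many-body density and that of the effective one-body problem was predicted by mean-field theory; see Ref.~\cite{mz}.

Here we treat infinitely many mutually interacting spheres in Euclidean space. We prove that force-driven relaxation has a sharp optimal reduced density $c_*$, and that $2e\le c_*\le12.96$. Table~\ref{table} compares this result with earlier ones.

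\begin{table}[h]
\begin{tabular}{|l|c|l|}
\hline
Quantity & $2^d\phi/d$ for large $d$ & Status\\
\hline\hline
MRJ state \cite{skoge} & $2.56$ & extrapolated fit\\
First jammed states \cite{pz} & $6.26$ & replica theory\\
Designed potentials \cite{design} & about $7$ & replica theory\\
Optimal force-driven relaxation & $c_*\in[2e,\,12.96]$ & proved here\\
Random selection \cite{cjms} & at least $\frac12\log d$ & proved; not force-driven\\
\hline
\end{tabular}
\caption{\label{table}Reduced densities of disordered packings.}
\end{table}

Section II defines the protocols and states the main theorem. Section III derives their high-dimensional limit, Section IV locates the threshold, and Section V discusses the scope of the results.

\section{Relaxation Procedure}

The initial centers $x_i$ form a Poisson process in $\mathbb{R}^d$ with $\rho v_1(1)=cd$. After $t$ steps the centers are $x_i^t=x_i+w_i^t/d$, with $w_i^0=0$. With $r_{ij}=x_i-x_j$ and $h_{ij}=h_{ij}^0$, the scaled gap of a pair is
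\begin{equation}
h_{ij}^t=\frac d2\left(|x_i^t-x_j^t|^2-1\right)
=h_{ij}+r_{ij}\cdot w_i^t+r_{ji}\cdot w_j^t+\frac{|w_i^t-w_j^t|^2}{2d}.
\label{gap}
\end{equation}
Two spheres overlap when their gap is negative.

A \emph{protocol} consists of $T$ steps of the form
\begin{equation}
w_i^{t+1}=\sum_{s\le t}\beta_{ts}w_i^s+\eta_t\xi_i^t
+\sum_{j\ne i}f_t(h_{ij}^0,\dots,h_{ij}^t)\,(x_i^t-x_j^t),
\label{update}
\end{equation}
where the $\xi_i^t$ are independent standard Gaussian vectors. Each force law $f_t$ is bounded and Lipschitz and vanishes when $h^0\ge H$, so that $H\ge1$ is the width of a neighbor list. The data $T,H,\beta_{ts},\eta_t,f_t$ may depend on $c$ but not on $d$, and are otherwise arbitrary. By splitting steps in two, we may assume that each step has $\eta_t=0$ or $f_t=0$.

The coefficients $\beta_{ts}$ describe inertia and friction, while $\eta_t$ describes a heat bath or random initial velocities. The dependence of $f_t$ on $t$ allows the spheres to grow. Forces may be attractive, and may depend on the history of the pair. In particular, Eq.~(\ref{update}) includes the usual quench of soft spheres \cite{ohern}, with a neighbor list and with the force capped at large overlap.

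We label a typical sphere by $0$; that is, we add a point at the origin to the Poisson process. Its harmonic overlap energy is
\begin{equation}
U=\sum_{j\ne0}(h_{0j}^T)_-^2,\qquad\text{where } y_\pm=\max(\pm y,0).
\end{equation}

\begin{theorem}\label{main}
For every $c>0$ and every protocol, $U/d$ converges in probability to a constant $u$ as $d\to\infty$. The number $c_*$ defined in Eq.~(\ref{cstar}) satisfies $2e\le c_*\le12.96$ and has the following properties.

(a) If $c>c_*$, the infimum of $u$ over all protocols is positive.

(b) If $c<c_*$, this infimum is zero. Moreover, for each $\epsilon>0$ there is a protocol which, followed by $O(\log d)$ descent steps and removal of at most a fraction $\epsilon$ of the spheres, gives a statistically homogeneous packing without any overlap for all large $d$.
\end{theorem}

Below, $C$ denotes constants independent of $d$. An event is \emph{overwhelming} if it fails with probability $O(e^{-d/C})$, and $o_P$ refers to convergence in probability. We use three standard facts.

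First, sums over Poisson points may be averaged by inserting a point and integrating over its position (the Mecke formula) \cite{lp}. Second, for a nonnegative translation-covariant pair quantity $G_{ij}$ one has the mass-transport identity \cite{lp}
\begin{equation}
\E\sum_jG_{0j}=\E\sum_jG_{j0}.
\label{mt}
\end{equation}
Third, if a $k\times d$ matrix $A$ has independent $N(0,1/d)$ entries, then with probability at least $1-2e^{-da^2/2}$ \cite{ds},
\begin{equation}
\big|\,|A^{\sf T}f|-|f|\,\big|\le\big(\sqrt{k/d}+a\big)|f|
\quad\text{for all } f\in\mathbb{R}^k.
\label{sv}
\end{equation}

\section{High-Dimensional Limit}

The initial gaps of sphere $0$ form a Poisson process of intensity $cd\,(1+2h/d)^{d/2-1}dh$, which is asymptotically $cd\,e^hdh$. Accordingly, let $\nu$ be the infinite measure under which $h$ has distribution $e^hdh$ and $Z_1,Z_2,\dots$ are independent standard Gaussian variables. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\nu)$, and set
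\[
\alpha=c/2,\qquad m=1+h_+,\qquad m_{ij}=1+(h_{ij})_+.
\]

A \emph{scheme} is a sequence of mutually orthogonal functions $F_s(h,Z_1,\dots,Z_{s-1})$, $1\le s\le T$, each of which is zero or satisfies $\alpha\|F_s\|^2=1$. For $b\in\mathbb{R}^T$ put
\begin{equation}
X(b)=h+\sum_sb_s(Z_s+F_s)+\tfrac12|b|^2.
\label{X}
\end{equation}

A protocol determines a scheme and vectors $b^t$, supported on the first $t$ coordinates, as follows. Start from $b^0=0$. Given $b^0,\dots,b^t$, let $\bar f_t=f_t(X(b^0),\dots,X(b^t))$. Let $F_{t+1}$ be the component of $\bar f_t$ orthogonal to $F_1,\dots,F_t$, normalized as above unless it is zero. For $s\le t+1$ define
\begin{equation}
b_s^{t+1}=\sum_{r\le t}\beta_{tr}b_s^r+\sqrt2\,\eta_t\delta_{s,t+1}
+c\langle\bar f_t,Z_s+F_s\rangle+c\,b_s^t\int\bar f_t\,d\nu.
\label{rec}
\end{equation}
These $F_s$ are bounded and vanish for $h\ge H$.

\begin{theorem}\label{limit}
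Let $X=X(b^T)$, and let $N(x)$ be the number of spheres $j$ with $h_{0j}^T\le x$. For real $x$ and $0<\delta\le1/4$, the following limits hold in probability:
\begin{gather}
\frac{|w_0^T|^2}{d}\to\frac{|b^T|^2}{2},\qquad
\frac Ud\to c\|X_-\|^2,\qquad
\frac{N(x)}d\to c\,\nu(X\le x),\label{lim1}\\
\frac1d\sum_{j:\,h_{0j}\le\log d}(\delta m_{0j}-h_{0j}^T)_+^2\to c\|(\delta m-X)_+\|^2.\label{lim2}
\end{gather}
The limit of $N(x)$ is asserted at the points where $\nu(X=x)=0$.
\end{theorem}

The rest of this section proves Theorem~\ref{limit}.

\subsection{Local Geometry}

Let $\Gamma_H$ be the graph joining the pairs with $h_{ij}\le H$, that is, the pairs at initial distance at most $R=(1+2H/d)^{1/2}$. As in Penrose's treatment of continuum percolation \cite{penrose}, we compare it with a branching random walk. In this walk the children of each point form a Poisson process of density $\rho$ in the ball of radius $R$ around it.

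\begin{lemma}\label{tree}
Let $1\le H\le\log d$ and $\ell\le\log^2d$. The part of $\Gamma_H$ within $\ell$ steps of sphere $0$ can be coupled to agree, with overwhelming probability, with the first $\ell$ generations of the walk. The same holds for two spheres inserted at distance greater than $R$, with two independent walks.
\end{lemma}

\pf Generate the Poisson process ball by ball from the children in the walk, keeping the points that fall in unexplored territory. The two graphs agree unless two points that are not parent and child lie within distance $R$. The separation of such points is $r+y_1+\dots+y_k$, with the $y_i$ independent and uniform in the ball of radius $R$. Here either $k\ge2$, or $k=1$ and $|r|>R$.

Two balls of radius $R$ with centers at least $R/2$ apart share at most a fraction $(15/16)^{d/2}$ of their volume. This settles the case $k=1$. It also shows that $|y_1+y_2|\le R$ has probability at most $(15/16)^{d/2}+2^{-d}$. Adding an independent vector cannot increase this probability, because a convolution of even log-concave functions is largest at the origin. Finally, the expected number of pairs is only $e^{O(\log^3d)}$. \epf

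\begin{lemma}\label{far}
With $H$ and $\ell$ as in Lemma~\ref{tree}, suppose that each displacement $w_i$ is computed, covariantly under isometries, from the positions and noise vectors within $\ell$ steps of $i$ in $\Gamma_H$. Let $h'_{ij}$ be the resulting gaps. Fix $\sigma$, and let $H'\ge H$. Then
\[
\E\sum_j(1+h_{0j}+|h'_{0j}|)^2\le Cd\,e^{-H'^2/C}+o(1),
\]
where the sum is over the $j$ with $h_{0j}>H'$, $h'_{0j}<h_{0j}/2$ and $|w_0|,|w_j|\le\sigma\sqrt d$. The constant $C$ depends only on $c$ and $\sigma$.
\end{lemma}

\pf Put $W=|r_{0j}\cdot(w_0-w_j)|$. By Eq.~(\ref{gap}), a pair in the sum has $W>h_{0j}/2$ and contributes at most $25W^2$. In particular $h_{0j}=O(\sqrt d)$, and this range contains $e^{O(\sqrt d)}$ spheres on average.

Apply the Mecke formula. Failure of the coupling in Lemma~\ref{tree} contributes $o(1)$. For independent walks, $w_0$ and $w_j$ have rotation-invariant laws that do not depend on $r_{0j}$. The probability that both have norm at most $\sigma\sqrt d$ and that $W>a$ is thus at most $4e^{-a^2/C}$. The remaining contribution is therefore at most $Cd\int_{H'}^\infty e^{h-h^2/C}dh$. \epf

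\subsection{Gap Evolution}

Fix a constant $H'\ge H$ and work in $\Gamma_{H'}$. For vectors in $\mathbb{R}^d$, and for arrays indexed by the neighbors of $0$, we write $a\approx a'$ when $|a-a'|=o_P(\sqrt d)$ in Euclidean norm.

We shall use the following \emph{reversal rule}. Let $\Delta_{ij}$ be translation covariant and put $D_i=\sum_j\Delta_{ij}^2$. If $(\Delta_{0j})_j\approx0$, and $D_0\le Cd$ with overwhelming probability, then $(\Delta_{j0})_j\approx0$. Indeed, Eq.~(\ref{mt}) gives
\[
\E\sum_j\Delta_{j0}^2\,{\bf1}[D_j\le Cd]=\E\,D_0{\bf1}[D_0\le Cd]=o(d),
\]
and it also shows that the expected number of neighbors with $D_j>Cd$ tends to zero.

\emph{Independent matrices.} Let $A_i$ be the matrix with one row $a_{ij}=\chi_{ij}r_{ij}/|r_{ij}|$ for each neighbor $j$. Here the $d\chi_{ij}^2$ are auxiliary chi-squared variables with $d$ degrees of freedom, independent over ordered pairs. Everything constructed below depends on a neighborhood of bounded depth, so by Lemma~\ref{tree} we may compute probabilities on the branching walk.

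Given the tree and its gaps, the matrices can be generated as follows. Take independent matrices $\tilde A_i$ with $N(0,1/d)$ entries and put $A_i=\tilde A_iO_i^{\sf T}$. Here $O_0$ is the identity. For a child $j$ of $i$, the orthogonal matrix $O_j$ is uniform subject to $a_{ji}$ being antiparallel to $a_{ij}$. Likewise put $\xi_i^t=O_i\tilde\xi_i^t$, with independent standard Gaussian $\tilde\xi_i^t$. The edge directions are then independent and uniform, as required.

By Eq.~(\ref{sv}), with overwhelming probability all spheres within a fixed depth have at most $Cd$ neighbors, $\|A_i\|_{\rm op}\le C$, $\chi_{ij}\ge1/2$ and $|\xi_i^t|\le2\sqrt d$. Since the forces are bounded, induction in Eq.~(\ref{update}) gives a constant $\sigma$ such that, with overwhelming probability,
\begin{equation}
|w_i^t|\le\sigma\sqrt d\quad\text{for all } t\le T \text{ and all } i \text{ within a fixed depth.}
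\label{apriori}
\end{equation}

\emph{Adapted bases.} For $s=1,\dots,T$, perform the following operations at all spheres $i$ simultaneously. We suppress the index $i$, and identify a function of $(h,Z_1,\dots)$ with the array of its values at $(h_{ij},Z_1^{ij},\dots)$.
\begin{enumerate}
\item Orthonormalize the array $F_s$ against $p_1,\dots,p_{s-1}$ to obtain $p_s$, with $p_s=0$ if nothing remains. Let $P_s$ be the projection onto the span of $p_1,\dots,p_s$.
\item Orthonormalize $A^{\sf T}p_s$, or $\xi^{s-1}$ if $p_s=0$, against $u_1,\dots,u_{s-1}$ to obtain a unit vector $u_s\in\mathbb{R}^d$. Let $Q_s$ be the projection onto the span of $u_1,\dots,u_s$.
\item With a fresh standard Gaussian array $g_s$, put
\[
z_s=\sqrt d\,(1-P_s)Au_s+P_sg_s,\qquad Z_s^{ij}=(z_s^{ij}+z_s^{ji})/\sqrt2,
\]
where $z_s^{ij}$ is entry $j$ of the array $z_s$ at sphere $i$.
\end{enumerate}
Running this construction on $\tilde A_i,\tilde\xi_i$ gives the same $p_s$ and $z_s$, and vectors $\tilde u_s$ with $u_s=O_i\tilde u_s$.

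Conditionally on what is revealed before stage $s$, the blocks $(1-P_{s-1})\tilde A(1-\tilde Q_{s-1})$ at the different spheres are independent Gaussian matrices on the corresponding subspaces. This follows by induction. The array $p_s$ is determined by the past, and stage $s$ reveals only the row of the block along $p_s$, and then the column of the remainder along $\tilde u_s$. Consequently all the $z_s^{ij}$ are independent standard Gaussian variables.

For $r<s$, the vector $A^{\sf T}p_r$ lies in the span of $u_1,\dots,u_r$, so $p_r\cdot Au_s=0$. Hence
\[
Au_s=\kappa_sp_s+(1-P_s)z_s/\sqrt d.
\]
Here $d\kappa_s^2$ is chi-squared with $d-s+1$ degrees of freedom when $p_s\ne0$, and $|P_sz_s|=|P_sg_s|$ is bounded in probability.

At sphere $0$ the law of large numbers gives $d^{-1}F_r\cdot F_s\to c\langle F_r,F_s\rangle$, and so $\sqrt{2d}\,p_s\approx F_s$. With $q_s=\sqrt{d/2}\,u_s$ we obtain
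\begin{equation}
Aq_s\approx F_s/2+z_s/\sqrt2.
\label{right}
\end{equation}
If $f$ is a linear combination of $F_1,\dots,F_k$, then $A^{\sf T}f$ lies within $o_P(\sqrt d)$ of the span of $q_1,\dots,q_k$. Its coefficient on $q_s$ is $(2/d)f\cdot Aq_s$. The law of large numbers and $\E[z_s^{0j}\,|\,Z_s^{0j}]=Z_s^{0j}/\sqrt2$ then give
\begin{equation}
A^{\sf T}f\approx c\sum_{s\le k}\langle f,Z_s+F_s\rangle\,q_s.
\label{left}
\end{equation}
When $F_s=0$ we also have $\xi^{s-1}\approx\sqrt2\,q_s$. Since $|r_{0j}|/\chi_{0j}\to1$ in probability, uniformly in $j$, the rows $a_{0j}$ may be replaced by $r_{0j}$ in Eqs.~(\ref{right}) and (\ref{left}).

\emph{Different spheres move in nearly orthogonal directions.} Split the vector $u_s^j$ of a neighbor $j$ into its components along and perpendicular to $r_{0j}$. The parallel components form an array $\approx0$, by the reversal rule applied to $\Delta_{ij}=a_{ij}\cdot u_s^i$. Given the variables $\tilde A,\tilde\xi,g$, the perpendicular components point in independent uniform directions in their respective hyperplanes. Their inner products with each other, and with $u_r^0$, have mean square at most $1/(d-1)$. It follows that
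\begin{equation}
\left(q_r^0\cdot q_s^j/d\right)_j\approx0,\qquad
\frac1d\sum_jk_jq_s^j\approx0
\label{orth}
\end{equation}
for any uniformly bounded coefficients $k_j$, which may be random.

\emph{Induction on time.} Put $\bar w_i^t=\sum_sb_s^tq_s^i$. We claim that, for every $t\le T$,
\begin{equation}
w_0^t\approx\bar w_0^t,\qquad (h_{0j}^t)_j\approx X(b^t).
\label{claim}
\end{equation}

The first relation implies the second. By Eq.~(\ref{right}) and the bound on $\|A_0\|_{\rm op}$,
\[
(r_{0j}\cdot w_0^t)_j\approx\sum_sb_s^t\big(F_s/2+z_s/\sqrt2\big).
\]
The reversal rule gives the corresponding formula for $r_{j0}\cdot w_j^t$, with $z_s^{j0}$ in place of $z_s^{0j}$. Applied to $\Delta_{ij}=|w_i^t-\bar w_i^t|/\sqrt d$, it also gives
\begin{equation}
\sum_j|w_j^t-\bar w_j^t|^2=o_P(d^2).
\label{nbr}
\end{equation}
By Eqs.~(\ref{apriori}), (\ref{orth}) and (\ref{nbr}), the array $|w_0^t-w_j^t|^2/2d$ is $\approx|b^t|^2/2$. Adding the terms of Eq.~(\ref{gap}) yields $X(b^t)$.

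The first relation is trivial at $t=0$. Assume Eq.~(\ref{claim}) up to time $t$. Since $f_t$ is Lipschitz, the array of pair forces $f_{0j}$ is $\approx\bar f_t$. The force term in Eq.~(\ref{update}) is
\[
\sum_jf_{0j}r_{0j}+\frac{w_0^t}{d}\sum_jf_{0j}-\frac1d\sum_jf_{0j}w_j^t.
\]
Its first part is given by Eq.~(\ref{left}). Its second part is $\approx c\,\bar w_0^t\int\bar f_t\,d\nu$. Its third part is $\approx0$ by Eqs.~(\ref{orth}) and (\ref{nbr}). If $\eta_t\ne0$, then $F_{t+1}=0$ and the noise term is $\approx\sqrt2\,\eta_tq_{t+1}$. These terms reproduce Eq.~(\ref{rec}), which proves the claim.

\subsection{Pair Correlations}

Equation (\ref{claim}) and the law of large numbers prove Theorem~\ref{limit} with all sums and integrals restricted to $h\le H'$. We now let $H'\to\infty$. The omitted parts of the integrals tend to zero, because $X-h$ is Gaussian for $h>H$. For large $H'$, every omitted pair that contributes to a sum has $h_{0j}^T<h_{0j}/2$. Lemma~\ref{far} controls these pairs unless sphere $j$ is \emph{fast}, meaning $|w_j^T|>\sigma\sqrt d$.

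A typical sphere is fast with probability $O(e^{-d/C})$. Hence, with probability tending to one, no neighbor of $0$ in $\Gamma_{\log d}$ is fast, which proves Eq.~(\ref{lim2}). By Eq.~(\ref{apriori}), the same is true of the spheres within $T$ steps of $0$ in $\Gamma_H$.

All other spheres move as they would if sphere $0$ were absent. By stationarity, the expected number of fast ones that end within distance $1+O(d^{-1/2})$ of the origin is at most $e^{O(\sqrt d)-d/C}$. Thus fast spheres do not contribute to Eq.~(\ref{lim1}), and Theorem~\ref{limit} is proved. \epf

The variable $Y=h+\sum_sb_s^TZ_s+|b^T|^2/2$ has distribution $e^ydy$ under $\nu$, and $\|X-Y\|^2\le|b^T|^2/\alpha$. Chebyshev's inequality for the event $|X-Y|>e^{-x/3}$ therefore gives
\begin{equation}
\nu(X\le x)=e^x\left[1+O(e^{-x/3})\right]\qquad(x\to\infty).
\end{equation}
The ideal gas has $N(x)\sim cd\,e^x$. For every protocol, then, the limiting cumulative coordination at distance $1+x/d$ approaches its uncorrelated value exponentially fast in $x$. This is the behavior expected from the decorrelation principle \cite{decor}, at the level of pairs.

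\section{Jamming Threshold}

In Eq.~(\ref{X}) a protocol controls the term $\sum_sb_sF_s$, but each $F_s$ must be chosen before the noise $Z_s$ is seen. This leads to the following problem.

Let $B$ be a Brownian motion on $[0,V]$, independent of $h$, and keep the notation $\nu$ for the joint measure. Put $Y=h+B_V+V/2$, and let $\E_t$ be conditional expectation given $h$ and the path up to time $t$. Call $S\in L^2(\nu)$ \emph{$\alpha$-admissible} if
\begin{equation}
\alpha\|S\|^2\le V,\qquad\alpha\|S-\E_tS\|^2\le V-t\quad(0\le t\le V).
\label{adm}
\end{equation}
We define
\begin{equation}
c_*=2\alpha_*,\qquad
\alpha_*=\sup\{\alpha:\ Y+S\ge0\text{ for some $V$ and some $\alpha$-admissible }S\}.
\label{cstar}
\end{equation}

Three elementary observations will be useful.
\begin{enumerate}
\item[(i)] The variable $h+B_t+t/2$ has distribution $e^ydy$ for every $t$. Using it in place of $h$, we can insert an idle period at the start, and so increase $V$ without losing admissibility.
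\item[(ii)] If $S$ and $S^\circ$ are admissible for $\alpha$ and $\alpha^\circ$, then $(1-\delta)S+\delta S^\circ$ is admissible for $[(1-\delta)/\sqrt\alpha+\delta/\sqrt{\alpha^\circ}]^{-2}$.
\item[(iii)] For $S=(k(h)-Y)_+$, the Gaussian Poincar\'e inequality gives $\|S-\E_tS\|^2\le(V-t)\,\nu(Y<k(h))$.
\end{enumerate}

\subsection{Bounds on the Coefficient}

\emph{Lower bound.} Let $R_t$ be Brownian motion driven by $B$, with drift $1/2$ and reflection at $0$, started from $R_0=\log(1+e^{h+1})$. Under $\nu$, $R_0$ has distribution $e^{y-1}dy$ on $(0,\infty)$, which is invariant for this process.

Put $\psi(y)=y-1+e^{-y}\ge0$. Since $\psi'(0)=0$ and $\psi'+\psi''=1$, It\^o's formula gives $d\psi(R_t)=(1-e^{-R_t})dB_t+dt/2$. Hence
\[
S=\psi(R_V)-Y=[\psi(R_0)-h]-\int_0^Ve^{-R_t}dB_t.
\]
The bracket equals $\log(1+e^{-h-1})+(1+e^{h+1})^{-1}$, which is square integrable. Moreover $\|e^{-R_t}\|^2=\int_0^\infty e^{-y-1}dy=1/e$. Thus $\|S-\E_tS\|^2=(V-t)/e$ and $\|S\|^2=C+V/e$. For large $V$, this $S$ is admissible for any given $\alpha<e$. Therefore $c_*\ge2e$.

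\emph{Upper bound.} Let $S$ be $\alpha$-admissible with $Y+S\ge0$, and put $g=Y_-$. Then $\langle g,S\rangle\ge\|g\|^2=2$.

Multiplication by $e^{y/2}$ turns the generator $\frac12(\partial_y^2+\partial_y)$ into $\frac12(\partial_y^2-\frac14)$. The Fourier transform of $y_-e^{y/2}$ has modulus $1/\lambda$, where $\lambda=k^2+1/4$. Hence
\[
\|\E_{V-\tau}g\|^2=n(\tau),\qquad
n(\tau)=\int_{-\infty}^\infty\frac{e^{-\lambda\tau}}{\lambda^2}\frac{dk}{2\pi}.
\]
Represent $S=\E_0S+\int s_t\,dB_t$, and similarly $g$. For $0<\mu<1/4$, the Cauchy--Schwarz inequality gives $\langle g,S\rangle^2\le I_1I_2$, where
\begin{align*}
I_1&=e^{-\mu V}\|\E_0S\|^2+\int_0^Ve^{-\mu\tau}\|s_{V-\tau}\|^2d\tau,\\
I_2&=e^{\mu V}n(V)+\int_0^Ve^{\mu\tau}|n'(\tau)|\,d\tau.
\end{align*}
Let $D(\tau)=\|S-\E_{V-\tau}S\|^2$ for $\tau\le V$, and $D(\tau)=\|S\|^2$ for $\tau>V$. Then $D(\tau)\le\tau/\alpha$, so
\[
I_1=\mu\int_0^\infty e^{-\mu\tau}D(\tau)\,d\tau\le\frac1{\alpha\mu},\qquad
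I_2\le\int_{-\infty}^\infty\frac{dk/2\pi}{\lambda(\lambda-\mu)}=\frac{(1-4\mu)^{-1/2}-1}{\mu}.
\]
Taking $\mu=5/36$ gives $\alpha\le1/(8\mu^2)=6.48$. Therefore $c_*\le12.96$.

\subsection{Residual Overlaps}

\begin{lemma}\label{robust}
If $\alpha>\alpha_*$, there is an $\epsilon>0$ such that $\|(Y+S)_-\|\ge\epsilon$ for every $V$ and every $\alpha$-admissible $S$.
\end{lemma}

\pf Suppose that $\|(Y+S)_-\|<\epsilon$, where $\epsilon$ will be chosen independently of $V$. We repair $S$ to obtain an exact solution.

By (i) we may assume $V\ge2$. By (iii), $S^\circ=(1-Y)_+$ is then $e^{-1}$-admissible, since $\|S^\circ\|^2=2e$. Fix $\delta>0$ so small that $S'=(1-\delta)S+\delta S^\circ$ is $\alpha'$-admissible with $\alpha'>\alpha_*$. Fix $\gamma>0$ with $(1/\alpha'+\gamma^2)^{-1}>\alpha_*$. We have
\[
X'=Y+S'\ge\delta\max(Y,1)-(Y+S)_-.
\]
Extend the time interval by $v$, let $G=B_{V+v}-B_V$, and put $S''=(X'+G+v/2)_-$. Then
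\begin{align*}
\nu(X'+G<0)&\le4\epsilon^2/\delta^2+\nu\big(2|G|>\delta\max(Y,1)\big),\\
\|S''\|&\le\epsilon+\big\|\big(|G|-\delta\max(Y,1)\big)_+\big\|.
\end{align*}
The last terms do not depend on $V$, and they are $O(e^{-1/(Cv)})$ as $v\to0$. Choose $v$, and then $\epsilon$, so that the right sides are at most $1/\alpha'$ and $\gamma\sqrt v$, respectively.

For $t\ge V$, the Poincar\'e inequality gives $\|S''-\E_tS''\|^2\le(V+v-t)/\alpha'$. For $t<V$,
\[
\|(1-\E_t)(S'+S'')\|^2\le\Big(\sqrt{(V-t)/\alpha'}+\gamma\sqrt v\Big)^2\le(1/\alpha'+\gamma^2)(V+v-t).
\]
The same bound with $t=0$ holds for $\|S'+S''\|^2$. Thus $S'+S''$ is admissible on $[0,V+v]$ for a parameter above $\alpha_*$, and its final gap is $(X'+G+v/2)_+\ge0$. This contradicts Eq.~(\ref{cstar}). \epf

Now take any protocol, and put $b=b^T$ and $V=|b|^2$. Divide $[0,V]$ into consecutive intervals of lengths $b_s^2$, and realize $b_sZ_s$ as the increment of $B$ over the $s$th interval. Let $S$ be the conditional expectation of $\sum_sb_sF_s$ given $h$ and $B$.

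At a time $t$ in the $s$th interval, the contributions of $F_1,\dots,F_s$ to $S$ are already known. By orthogonality,
\[
\alpha\|S-\E_tS\|^2\le\sum_{r>s}b_r^2\le V-t,\qquad\alpha\|S\|^2\le V.
\]
So $S$ is $\alpha$-admissible, and Jensen's inequality gives $\|X_-\|\ge\|(Y+S)_-\|$. Theorem~\ref{limit} and Lemma~\ref{robust} now give $u\ge c\epsilon^2$ for all protocols when $c>c_*$. This proves Theorem~\ref{main}(a).

\subsection{Optimal Protocols}

\begin{lemma}\label{design}
If $\alpha<\alpha_*$, there are $V>0$ and $0<\delta\le1/4$ such that protocols with $|b^T|^2=V$ make $\|(\delta m-X)_+\|$ arbitrarily small.
\end{lemma}

\pf Start from a solution in Eq.~(\ref{cstar}) for a parameter larger than $\alpha$. The function $S^\circ=(m/2-Y)_+$ is admissible for some positive parameter by (iii), since $\|S^\circ\|$ and $\nu(Y<m/2)$ are finite. Mixing it in with a small weight $2\delta$ gives an $\alpha$-admissible $S$ with $Y+S\ge\delta m$.

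Divide $[0,V]$ into $T$ equal intervals with Brownian increments $aZ_s$, where $a^2=V/T$. Let $S_s$ be the conditional expectation of $S$ given $h,Z_1,\dots,Z_s$, and put $S_{-1}=0$. Then
\[
Y+S_T\ge\delta m,\qquad\alpha\|S_T\|^2\le Ta^2,\qquad\alpha\|S_T-S_s\|^2\le(T-s)a^2\quad(s\ge0).
\]
Consider the functions $S_{s-1}+(S_s-S_{s-1}){\bf1}[h\le y]$, with $y$ running over the real line for each $s=0,\dots,T$ in turn. They form a continuous path from $0$ to $S_T$ with orthogonal increments. Let $S^\theta$ be the point of this path with squared norm $\theta$, and set
\[
\theta_s=\|S_T\|^2-(T-s+1)a^2/\alpha.
\]
Define $F_s=(S^{\theta_s}-S^{\theta_{s-1}})/a$ if $\theta_{s-1}\ge0$, and $F_s=0$ otherwise.

Since $\theta_s\le\|S_{s-1}\|^2$, the function $F_s$ depends only on $h,Z_1,\dots,Z_{s-1}$. Hence the $F_s$ form a scheme. Since $\theta_1\le0$, we have $\|S_T-a\sum_sF_s\|^2\le2a^2/\alpha$. So $X(a,\dots,a)$ is as close to $Y+S_T$ as we wish when $T$ is large.

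Next approximate each nonzero $F_s$ in $L^2(\nu)$ by a compactly supported Lipschitz function of the same variables, and apply the Gram--Schmidt process. This gives a scheme of bounded Lipschitz functions that vanish for large $h$, with an arbitrarily small change in $X$.

It remains to find a protocol for which $b^t$ has its first $t$ entries equal to $a$. Given this up to time $t$, the variables
\[
Z_s=(h^s-h^{s-1}-a^2/2)/a-F_s,\qquad s\le t,
\]
are recursively Lipschitz functions of the gaps $h^s=X(b^s)$. If $F_{t+1}\ne0$, take $f_t=aF_{t+1}/2$, expressed in these gaps, and $\eta_t=0$. Otherwise take $f_t=0$ and $\eta_t=a/\sqrt2$. In either case Eq.~(\ref{rec}) gives $b_{t+1}^{t+1}=a$. The vectors $b^1,\dots,b^t$ span $\mathbb{R}^t$, so the $\beta_{ts}$ can be chosen to make the first $t$ entries equal to $a$ as well. \epf

Together with Theorem~\ref{limit}, this proves the first assertion of Theorem~\ref{main}(b).

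\subsection{Hard-Sphere Packings}

Small energy still allows each sphere a number of overlaps proportional to $d$. We now remove them. Fix $V$ and $\delta=4\gamma$ from Lemma~\ref{design}. Work in $\Gamma=\Gamma_{\log d}$ and put $y_{ij}=x_i^T-x_j^T$. The \emph{weight} $m(J)$ of a set $J$ of pairs is the sum of their $m_{ij}$.

\begin{lemma}\label{star}
There is a $K\ge1$, depending only on $c$ and $V$, such that the following holds with probability tending to one. For every set $J$ of pairs $0j$ in $\Gamma$ with $|w_0^T|^2,|w_j^T|^2\le Vd$, and all coefficients $f_j$,
\begin{equation}
\bigg|\,\Big|\sum_Jf_jy_{0j}\Big|-|f|\,\bigg|\le\Big(\tfrac14+K\sqrt{m(J)/d}\Big)|f|.
\label{rip}
\end{equation}
\end{lemma}

\pf Condition on the gaps. Apply Eq.~(\ref{sv}) to the Gaussian rows $a_{0j}$ indexed by $J$, with $a^2=1/100+2K'm(J)/d$. The failure probabilities sum over all $J$ to at most
\[
2e^{-d/200}\exp\Big(\sum_je^{-K'm_{0j}}\Big).
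\]
For a large constant $K'$, the sum in the exponent is below $d/400$ with probability tending to one.

Passing from $a_{0j}$ to $r_{0j}$ rescales the rows by factors $1+o(1)$. Passing to $y_{0j}$ adds the rows $(w_0^T-w_j^T)/d$, which form a matrix of Frobenius norm at most $2\sqrt{V|J|/d}$. Since $|J|\le m(J)$, the lemma follows. \epf

Put $\zeta=1/(16K^2)$ and $\theta=\gamma/(2K)$. For $m(J)\le\zeta d$, Eq.~(\ref{rip}) implies
\begin{equation}
\tfrac12|f|\le\Big|\sum_Jf_jy_{0j}\Big|\le\tfrac32|f|.
\label{rip2}
\end{equation}
Let $0<\epsilon\le\zeta\gamma^2$. Constants $C$ below do not depend on $\epsilon$.

Run a protocol from Lemma~\ref{design}. Remove each sphere $i$ at which Eq.~(\ref{rip}) fails, or $|w_i^T|^2>Vd$, or $\sum_j(4\gamma m_{ij}-h_{ij}^T)_+^2>\epsilon d$, the sum being over $\Gamma$. By Theorem~\ref{limit} and Lemma~\ref{star}, the protocol can be chosen so that only a fraction $o(1)$ is removed. From now on we ignore these spheres.

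The others receive further displacements $v_i/d$, starting from $v_i=0$. For pairs of $\Gamma$ with both spheres present, define
\[
f_{ij}=\big[\gamma-h_{ij}^T-y_{ij}\cdot(v_i-v_j)\big]_+,\qquad G_i=\sum_jf_{ij}y_{ij},
\]
and set $f_{ij}=0$ for all other pairs. A pair becomes permanently \emph{marked} if $h_{ij}^T<3\gamma m_{ij}$, or as soon as $|y_{ij}\cdot v_i|\ge\gamma m_{ij}$ at either of its ends. Unmarked pairs carry no force. Initially the marked weight at each sphere is at most $\epsilon d/\gamma^2\le\zeta d$.

One descent step consists of two operations.
\begin{enumerate}
\item Replace each $v_i$ by $v_i+G_i/9$. If this would make the total path length of $v_i$ exceed $\theta\sqrt d$, remove sphere $i$ instead.
\item Update the marks, and remove each sphere whose marked weight exceeds $\zeta d$.
\end{enumerate}
Thus Eq.~(\ref{rip2}) always applies to the marked pairs of a surviving sphere.

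\emph{The energy decays geometrically.} Let $\Phi=\E\sum_jf_{0j}^2$ before a step, and let $\Phi'$ be its value afterward. Let $L$ be the part of $\Phi$ due to pairs that lose a sphere in the step. For a surviving pair, marked by the end of the step, the new squared force is at most $[f_{ij}-y_{ij}\cdot(G_i-G_j)/9]^2$. For an unmarked pair it is zero.

Write $G_0=G_0'+G_0''$ for the contributions of surviving and lost pairs. Let $\E'$ denote expectation restricted to the survival of sphere $0$. Expanding the square and using Eqs.~(\ref{mt}) and (\ref{rip2}) gives
\[
\Phi'\le\Phi-L-\tfrac49\E'[G_0\cdot G_0']+\tfrac19\E'|G_0|^2.
\]
We have $2G_0\cdot G_0'\ge|G_0|^2-|G_0''|^2$. Equation (\ref{rip2}) also gives $\E'|G_0''|^2\le9L/4$ and $\E'|G_0|^2\ge(\Phi-L)/4$. Therefore
\begin{equation}
\Phi'\le\Phi-\tfrac12L-\tfrac19\E'|G_0|^2\le\tfrac{35}{36}\Phi.
\label{decay}
\end{equation}

\emph{Few spheres are removed.} Let $\ell_i$ be the total length of the moves proposed for sphere $i$. Initially $\Phi\le\epsilon d$, and at each step $\E|G_0|^2\le9\Phi/4$. Equation (\ref{decay}) and Minkowski's inequality then give $\E\ell_0^2\le C\epsilon d$. The first operation therefore removes a total fraction at most $C\epsilon$.

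Let $J_i$ be the set of pairs marked by the motion of $i$, and let $\ell\le\min(\ell_i,\theta\sqrt d)$ be the length of its actual path. By Eq.~(\ref{rip}) and the triangle inequality along the path,
\[
\gamma^2m(J_i)\le\sum_{J_i}\max_{\rm steps}(y_{ij}\cdot v_i)^2
\le\Big(\tfrac54+K\sqrt{m(J_i)/d}\Big)^2\ell^2
\le\tfrac{25}{8}\ell_i^2+\tfrac12\gamma^2m(J_i).
\]
Hence $m(J_i)\le7\ell_i^2/\gamma^2$. By Eq.~(\ref{mt}), the expected weight ever marked at sphere $0$ is at most $C\epsilon d$. The second operation therefore also removes a fraction at most $C\epsilon$.

\emph{No overlap remains.} After $O(\log d)$ steps we have $\Phi\le1/d$. The true gap of a pair is
\[
h_{ij}^T+y_{ij}\cdot(v_i-v_j)+|v_i-v_j|^2/2d,
\]
so an overlapping pair of $\Gamma$ has $f_{ij}>\gamma$. The fraction of spheres in such pairs is at most $\Phi/\gamma^2=o(1)$.

For pairs outside $\Gamma$, note that the whole construction is covariant under isometries and has depth $O(\log d)$ in $\Gamma$. Lemma~\ref{far}, with $H=H'=\log d$ and $\sigma=\sqrt V+1$, shows that these pairs produce $o(1)$ overlaps per sphere.

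Removing all spheres that still overlap leaves a statistically homogeneous packing with
\[
\phi\ge\big(1-C\epsilon-o(1)\big)\frac{cd}{2^d}.
\]
Since $\epsilon$ is arbitrary, the proof of Theorem~\ref{main} is complete. \epf

\section{Discussion}

We have shown that force-driven relaxation of randomly placed spheres can succeed up to $\phi=c_*d/2^d$ and no further, with $2e\le c_*\le12.96$. In this setting the linear law proposed in Ref.~\cite{skoge} becomes a theorem, with an exactly characterized coefficient. The replica estimates $6.26$ and about $7$ in Table~\ref{table} both lie within our bounds.

The obstruction is uniform in the duration of the protocol, the width of the neighbor list and the force law. Its origin is visible in Eq.~(\ref{X}). Every move that corrects some gaps adds fresh Gaussian noise to all the others, and the correction must be chosen before that noise is known. It follows that the density $\frac12(d\log d)/2^d$ of Ref.~\cite{cjms} is out of reach of all the protocols considered here. This supports the distinction drawn in Ref.~\cite{iz} between moving spheres and inserting them.

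The theorem has definite limits. The number of steps in part (a) is fixed before $d\to\infty$, as time is in dynamical mean-field theory, so runs whose length grows with $d$ are not covered. Neither are the instantaneous collisions of the algorithm used in Ref.~\cite{skoge}, although the soft forces may be arbitrarily steep. The constant $c_*$ is an optimum over protocols. We do not identify it with the MRJ coefficient, nor do we claim that the packings of part (b) are themselves jammed.

It remains to evaluate Eq.~(\ref{cstar}) precisely, and to decide whether slow thermal compression attains $c_*$.

\end{document}
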